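\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Coeff}{Coeff}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vir}{\mathrm{vir}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[An all-genus relation for Gromov-Witten invariants]{An all-genus relation for Gromov-Witten invariants of toric Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all genus zero open Gromov-Witten invariants of a torus fiber in a semi-projective toric Calabi-Yau threefold are closed invariants of a single Calabi-Yau threefold, with no condition on the disk class. The underlying relation between closed invariants holds in every genus and for any number of points. We evaluate both of its sides by an explicit formula in topological vertex amplitudes.
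\end{abstract}

\maketitle

\section{Introduction}

In this paper we remove the hypothesis from the relation between open and closed Gromov-Witten invariants found by Lau, Leung and Wu \cite{LLW}, and we compute its closed side in all genera and for any number of points.

Let $X$ be a semi-projective toric Calabi-Yau threefold. Its fan $\Sigma$ is the cone over a regular unimodular triangulation of a convex lattice polygon $P$ at height one. Each lattice point $v\in P$ gives a toric divisor $D_v$ and a basic disk class $\beta_v$ bounded by a Lagrangian torus fiber. The open invariants $n_{\beta_v+\alpha}$ of Fukaya-Oh-Ohta-Ono \cite{FOOO}, for $\alpha\in H_2(X,\bZ)$, are the instanton corrections of the SYZ mirror of $X$. Building on Chan's work \cite{C}, Lau, Leung and Wu identified them with closed invariants of a toric Calabi-Yau threefold, provided that the curves in the relevant class cannot leave its compact divisors.

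That result has two limitations. First, the proviso cannot be dropped for their threefold. If $S$ is the del Pezzo surface of degree six and $\alpha$ is a $(-1)$-curve through the fixed point that is blown up, then the open invariant of $K_S$ is $0$. The strict transform of $\alpha$, however, moves in an affine line, and the topological vertex assigns it $-1$. Second, the construction blows up a smooth fixed point at infinity, which exists only when $v$ has lattice distance one from a side of $P$.

Chan-Cho-Lau-Tseng \cite{CCLT} later computed all $n_{\beta_v+\alpha}$ by the mirror map, using closed invariants of orbifolds which are not Calabi-Yau. Higher genus versions of \cite{LLW} were proved by Gr\"afnitz-Ruddat-Zaslow-Zhou \cite{GRZZ} and Zhou \cite{Z1,Z2}. They concern local Fano surfaces and one point.

We replace the toric threefold by a non-toric one. Let $\hat X$ be the \emph{double} of $X$, the toric variety with fan $\Sigma\cup-\Sigma$. Write $(z_1,z_2,t)$ for the coordinates of its torus. Then $t$ is a morphism $\hat X\to\bP^1$, and we put $F=t^{-1}(1)\cong(\bC^*)^2$. The disk $\beta_v$ and its reflection form a sphere of class $h_v$, the closure of the one-parameter subgroup $(v,1)$.

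Blow up $n$ general points $x_1,\dots,x_n\in F$, remove the proper transform of $F$, and call the result $W_n$. The form $(t-1)^{-2}dt\wedge d\log z_1\wedge d\log z_2$ has neither zeros nor poles on $W_n$, so $W_n$ is a Calabi-Yau threefold birational to $X$. For a class $\beta$ with $\beta\cdot F=n$, let $\beta'=\pi^!\beta-\sum e_i$ be its strict transform. Here $\pi$ is the blowup and $e_i$ is a line in the $i$-th exceptional divisor.

\begin{thm}[Corollary of Theorem \ref{thm_dim}]\label{cor_main}
For every $X$, every lattice point $v\in P$ and every $\alpha\in H_2(X,\bZ)$, the space $\overline M_{0,0}(W_1,(h_v+\alpha)')$ is proper and
\[
n_{\beta_v+\alpha}=\langle1\rangle^{W_1}_{0,0,(h_v+\alpha)'}.
\]
\end{thm}

The threefold $W_1$ depends on neither $v$ nor $\alpha$. Since it is not toric, the topological vertex does not apply to it directly. Our second result computes its invariants nevertheless.

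\begin{thm}[Corollary of Theorem \ref{thm_main}]\label{main}
Let $g\ge0$, $n\ge1$, and let $\beta\in H_2(\hat X,\bZ)$ satisfy $\beta\cdot F=n$. For general $x_1,\dots,x_n\in F$, the space $\overline M_{g,0}(W_n,\beta')$ is proper. So is the space of genus $g$ stable maps to $\hat X$ of class $\beta$ through the $x_i$. We have
\[
\sum_{g}\langle[\pt],\dots,[\pt]\rangle^{\hat X}_{g,n,\beta}\,u^{2g}
=\Big(\frac{\sin(u/2)}{u/2}\Big)^{2n}\sum_g\langle1\rangle^{W_n}_{g,0,\beta'}\,u^{2g}.
\]
Both sides are given by the explicit formula \eqref{formula} in topological vertex amplitudes.
\end{thm}

The classes $\beta=h_{v_1}+\dots+h_{v_n}+\alpha$ describe $n$ capped disks on arbitrary divisors. For $(g,n)\ne(0,1)$ we do not define open invariants, and the statement is about closed ones, as is \cite[Theorem 1.2]{LLW}. The restriction to degree one on each exceptional divisor is necessary: in degree two the moduli space can fail to be proper (Example \ref{sharp}).

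Curves attached at general points of compact divisors appear in physics as Wilson loops \cite{KKK,HLW}. For gauge theories these are extracted from Nekrasov's $qq$-characters \cite{N,AS}. Formula \eqref{formula} has the shape of that prescription, but we use no result from these papers.

To prove Theorem \ref{main} we send the points to a boundary divisor $H$ at different speeds, as in the theory of floor diagrams \cite{BM,B}. Each point lands in its own $\bP^1$-bundle over $H$. We evaluate these bundles by deforming away the $(-2)$-curves of $H$, as Maulik \cite{M} does for $A_n$ resolutions, and applying a formula of Bousseau \cite{B}. The main difficulty is to show that no curve escapes to infinity during the degeneration.

Section \ref{review} collects the results we quote, and Section \ref{bundle} evaluates the $\bP^1$-bundles. Theorem \ref{main} is proved in Section \ref{toric}. Section \ref{higher} proves Theorem \ref{cor_main} together with its extension to all dimensions.

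\section{Gromov-Witten invariants under degenerations and blowups}\label{review}

Put $q=e^{\sqrt{-1}u}$ and $[k]=2\sin(ku/2)$, so that $[k]^2=2-q^k-q^{-k}$. Point conditions are imposed by refined pullback of the virtual class. Thus an invariant of a noncompact target is defined whenever the space of maps through the chosen points is proper. Domains are connected and relative contact points are ordered. In generating series, a genus $g$ invariant with $\ell$ contact points has weight $u^{2g-2+\ell}$.

Let $\cX$ be a projective family of threefolds over a curve, with smooth total space. Suppose that its only singular fiber is a reduced normal crossing chain $B_0\cup\dots\cup B_r$. This fiber is a union of two smooth varieties, formed by the even and the odd $B_i$. J.~Li constructs a moduli space which is proper over the base, and whose special fiber consists of \emph{predeformable} maps to expansions of the chain. For such a map, each point sent to the double locus is a node. Its two branches go to the two adjacent components, with the same finite contact order.

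\begin{thm}[\cite{Li}; see also \cite{AF}]\label{thmLi}
The virtual class of the special fiber is the sum of the pushforwards of
\[
\frac{\prod_e k_e}{|\mathrm{Aut}\,\Gamma|}\ \Delta^!\prod_V[M_V]^{\vir}.
\]
The sum is over connected graphs $\Gamma$ of the given total genus and class. A vertex $V$ labels a space $M_V$ of relative stable maps to some $B_i$. An edge $e$ is a pair of contact points of order $k_e$, and $\Delta^!$ matches their images.
\end{thm}

This is an identity of cycles, so it can be restricted to any open and closed part of the moduli space. The following consequence is standard.

\begin{lem}\label{tube}
Let $B=\bP(L\oplus\cO)$ for a line bundle $L$ on a smooth projective surface $Y$. The invariants of $B$ relative to its two sections, without interior insertions, vanish except for genus zero totally ramified covers of fibers. In degree $k$ these give $\frac1k$ times the diagonal of $Y\times Y$.
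\end{lem}

\begin{proof}
The disconnected invariants define an operator $T$ on relative conditions. Degenerating $B$ into two copies of itself gives $T^2=T$. In a fiber class, a connected moduli space with $\ell$ contact points has virtual dimension $\ell$ and evaluates to a copy of $Y$, so only $\ell=2$ contributes. Modulo nonzero classes of $Y$, the operator $T$ is therefore diagonal with entries $1+O(u^2)$. Hence $T$ is invertible, and $T=1$.
\end{proof}

The next formula is due to He-Hu-Ke-Qi when $D=\emptyset$.

\begin{lem}[{\cite[Theorem 1.1]{HHKQ}}]\label{blowup}
Let $D$ be a smooth divisor in a smooth projective threefold $B$, and let $\pi:\tilde B\to B$ be the blowup of a point outside $D$. For $\beta\ne0$ and any relative condition $\eta$,
\[
\sum_g\langle[\pt]\,|\,\eta\rangle^{B/D}_{g,\beta}u^{2g}=\frac{[1]^2}{u^2}\sum_g\langle\,|\,\eta\rangle^{\tilde B/D}_{g,\pi^!\beta-e}u^{2g}.
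\]
\end{lem}

\begin{proof}
We check that their argument is unaffected by $D$. Let $E$ be the exceptional divisor. Degenerate $B$ to $\tilde B\cup_E\bP^3$, with the point condition in $\bP^3$, and degenerate $\tilde B$ to $\tilde B\cup_E\tilde\bP^3$.

Consider a vertex in the second component, of degree $d\ge1$ and with $\ell\le d$ edges. Let $c$ be its number of point conditions in the first case, and its degree on the exceptional divisor of $\tilde\bP^3$ in the second. Its virtual dimension $3d-2c+\ell$ must be at most $2\ell$, which gives $c\ge d$. The numbers $c$ sum to one, so there is a single such vertex, with $d=1$.

Both series are thus multiples of the same invariant of $(\tilde B,D\cup E)$, by factors independent of $B$ and $D$. Their ratio is the one computed in \cite{HHKQ}.
\end{proof}

\begin{thm}[{\cite[Section 4]{B}}]\label{thmB}
Let $\mathbb F$ be a Hirzebruch surface, taken relative to its two toric sections. Fix a class of degree one over $\bP^1$, and contact orders $k_1,\dots,k_\ell$ distributed between the sections. Let $N_g$ be the invariant with insertion $(-1)^g\lambda_g$, one interior point condition, and all contact points fixed. Then
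\[
\sum_gN_gu^{2g+\ell}=\prod_{e=1}^\ell\frac{[k_e]}{k_e}.
\]
\end{thm}

\section{Gromov-Witten invariants of $\bP^1$-bundles over ruled surfaces}\label{bundle}

Start with a ruled surface over $\bP^1$ having disjoint sections $\sigma_-$ and $\sigma$, where $\sigma^2=b$. Blow up a finite set $J$ of points of $\sigma$, possibly infinitely near along $\sigma$, to obtain $Y$. Let $f$ be the fiber class and $\sigma_+$ the proper transform of $\sigma$. Write $\sigma$ and $\varepsilon_j$, $j\in J$, for the total transforms of $\sigma$ and of the exceptional curves. For $I\subset J$ with $|I|=b$, put
\begin{equation}\label{gamma}
\gamma_I=\sigma-\sum_{j\in I}\varepsilon_j,\qquad\text{so that}\qquad\gamma_I\cdot\gamma_{I'}=|I\setminus I'|.
\end{equation}
Fix a point $\bar x\in Y\setminus\sigma_\pm$ on a smooth fiber, and a class $\gamma$ with $\gamma\cdot f=1$ and $\gamma\cdot\sigma_\pm=0$.

\begin{lem}\label{surface}
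An effective divisor of class $\gamma$ through $\bar x$ is disjoint from $\sigma_\pm$. If the points of $J$ are distinct, such a divisor exists only for $\gamma=\gamma_I$. It is then unique, and it is a curve $\bP^1\times\{c\}$ in an open subset $\bP^1\times\bC^*\subset Y$ over $\bP^1$.
\end{lem}

\begin{proof}
The divisor consists of one section and some fiber components. If the section were $\sigma_\pm$, the divisor would contain the whole fiber through $\bar x$, and then $\gamma\cdot\sigma_\mp>0$. So every component meets $\sigma_\pm$ nonnegatively, hence not at all.

If the points of $J$ are distinct, every fiber component meets $\sigma_+\cup\sigma_-$, so the divisor is a section. Then $\gamma\cdot\varepsilon_j\in\{0,1\}$, which gives $\gamma=\gamma_I$. Given $I$, contract $\varepsilon_j$ for $j\notin I$ and $f-\varepsilon_j$ for $j\in I$. The images of $\sigma_\pm$ are disjoint sections of square zero, so we obtain $\bP^1\times\bP^1$. The class $\gamma_I$ is the pullback of their class, and the contraction is an isomorphism over their complement.
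\end{proof}

For $a\in\bZ$, let $B\to Y$ be the $\bP^1$-bundle with disjoint sections $H^{\rm in}$ and $H^{\rm out}$ of normal bundles $\cO(af)$ and $\cO(-af)$. Take a point $x\in B$ over $\bar x$, outside these sections. A class over $\gamma$ is specified by contact orders $k_1,\dots,k_\ell$ satisfying
\begin{equation}\label{balance}
\sum_{e\text{ on }H^{\rm in}}k_e-\sum_{e\text{ on }H^{\rm out}}k_e=a.
\end{equation}
Let $M_g$ be the space of genus $g$ relative stable maps with these contact orders and one marked point sent to $x$. Let $\ev:M_g\to Y^\ell$ record the contact points.

\begin{prop}\label{floor}
The series $\sum_gu^{2g-2+\ell}\ev_*[M_g]^{\vir}$ vanishes unless $\gamma=\gamma_I$ for some $I$. In that case it equals
\[
u^{-2}\prod_{e=1}^\ell\frac{[k_e]}{k_e}\cdot\gamma_I^{\otimes\ell}.
\]
For the strict transform class in the blowup of $B$ at $x$, the same holds with $[1]^{-2}$ in place of $u^{-2}$.
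\end{prop}

\begin{proof}
By deformation invariance we may assume that the points of $J$ are distinct. By Lemma \ref{surface}, $M_g$ is empty unless $\gamma=\gamma_I$. In that case all maps land in $\mathbb F\times\{c\}$, inside an open subset $\mathbb F\times\bC^*$ of $B$, where $\mathbb F$ is a Hirzebruch surface. The trivial normal direction contributes the dual Hodge bundle as an obstruction bundle. Hence $[M_g]^{\vir}$ is $(-1)^g\lambda_g$ times the corresponding class for $\mathbb F$.

This cycle has dimension $\ell$, and $\ev$ maps it to the $\ell$-th power of the curve $\gamma_I$. Its pushforward is therefore $N_g\gamma_I^{\otimes\ell}$. Theorem \ref{thmB} gives the first assertion, and Lemma \ref{blowup} gives the second.
\end{proof}

\section{Toric Calabi-Yau threefolds}\label{toric}

We allow the two halves of $\hat X$ to differ. Let $P_0$ and $P_\infty$ be convex lattice polygons with regular unimodular triangulations; $P_\infty$ may also be a single lattice point. Place them at heights $1$ and $-1$. The cones over them define toric Calabi-Yau threefolds $X_0$ and $X_\infty$, and together they define $\hat X=X_0\cup X_\infty$. Define $t$, $F$, $W_n$ and $\beta'$ as in the introduction.

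The double is the case $P_\infty=-P_0$. If $X_0=K_S$ with $D_v=S$, and $P_\infty=\{-v\}$, then $\hat X$ is open in the bundle $\bP(K_S\oplus\cO)$ of \cite{LLW}.

Call an irreducible curve \emph{vertical} if $t$ is constant on it, and \emph{horizontal} otherwise. Let $\beta\cdot F=n\ge1$. Since $F$ contains no complete curve, a connected curve of class $\beta$ through the $x_i$ has exactly one horizontal branch at each $x_i$. This branch is transverse to $F$, and the curve meets $F$ nowhere else. It follows that a stable map of class $\beta'$ to the blowup of $\hat X$ has no nonconstant component in an exceptional divisor, and that it lies in $W_n$.

Consider effective divisors $D^1,\dots,D^r$ in a smooth variety over $\bP^1$. We call them \emph{removable} if each $D^i$ has nonnegative degree on every complete vertical curve in $D^i\setminus(D^1\cup\dots\cup D^{i-1})$.

\begin{lem}\label{remove}
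Let $C$ be a connected complete curve of degree zero on each member of a removable sequence. Suppose that $C$ has horizontal components, and that none of them lies in any $D^i$. Then $C$ is disjoint from all the $D^i$.
\end{lem}

\begin{proof}
Suppose that $C$ avoids $D^1,\dots,D^{i-1}$. Every component has nonnegative degree on $D^i$, hence degree zero. So every component is either contained in $D^i$ or disjoint from it. Since $C$ is connected and not contained in $D^i$, it avoids $D^i$.
\end{proof}

Any larger lattice polygon can be reached from $P_0$ by adding one lattice point $\nu$ at a time. At each step, join $\nu$ to the primitive boundary segments visible from it. This placing triangulation is again regular and unimodular. The piecewise linear function of $D_\nu$ is $\max(0,l_1,l_2,\dots)$, where $l_i$ is the affine function vanishing on the $i$-th visible segment with $l_i(\nu)=1$. So $D_\nu$ is nef, and the new divisors, taken in reverse order, are removable. The same applies to $P_\infty$ when it is a polygon. By Lemma \ref{remove}, \emph{enlarging the polygons does not change the moduli spaces in the classes $\beta$ and $\beta'$.}

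We may therefore assume that the polygons are in \emph{normal position}. For $*=0,\infty$, this means that $P_*$ has a left side $\{-a_*\}\times[-b_*,c_*]$, and that all its other points have second coordinate strictly between $-b_*$ and $c_*$. A single point is its own left side. Put
\[
a=a_0+a_\infty,\qquad b=b_0+b_\infty .
\]
Let $J$ be the set of primitive segments of the two left sides, and let $j^-$ and $j^+$ be the lower and upper ends of $j\in J$. Introduce a variable $Q_v$ for each toric divisor of $\hat X$, and write $Q^\beta=\prod_vQ_v^{D_v\cdot\beta}$. Let $y$ be the product of the variables of the two bottom vertices, and put
\[
y_I=y\prod_{j\in I}\frac{Q_{j^+}}{Q_{j^-}}\qquad(I\subset J).
\]

\noindent\textbf{The vertex amplitudes.} Join the ray $(-1,0,0)$ to the left side of $P_*$. This adds a smooth divisor $A_*$ to $X_*$, and the resulting threefold $X_*^\sharp$ has canonical divisor $-A_*$.

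\begin{lem}\label{proper}
The spaces of relative stable maps to $(X_*^\sharp,A_*)$ with at least one contact point are proper. Their curves lie over $t=*$.
\end{lem}

\begin{proof}
If $P_*$ is a point, then $X_*^\sharp$ is affine and the spaces are empty. Otherwise the support of the fan is a strongly convex cone, so $X_*^\sharp$ is proper over an affine toric variety. By normal position, the proper faces of this cone containing $(-1,0,0)$ are not subdivided. Hence every complete connected curve meeting $A_*$ lies in the compact fiber over the torus fixed point.
\end{proof}

For $v$ on a left side put $C_v=D_v\cap A_*$. For a segment $j$ of that side, let $\phi_j\in H^2(A_*)$ be the class of $-\sum C_v$, summed over the points $v$ at or above $j^+$. Define
\[
\cF=\sum_{*=0,\infty}\ \sum_{g,\,d,\,\ell\ge1}\frac{u^{2g-2+\ell}Q^d}{\ell!}\sum_{j_e,k_e}
\big\langle(k_1,\phi_{j_1}),\dots,(k_\ell,\phi_{j_\ell})\big\rangle^{X_*^\sharp/A_*}_{g,d}\prod_{e=1}^\ell p_{j_e,k_e}.
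\]
Here $d\in H_2(X_*^\sharp,\bZ)$, the $j_e$ are segments of the left side of $P_*$, the $k_e\ge1$ are contact orders, and the $p_{j,k}$ are formal variables.

For the two-dimensional torus fixing $t$, the divisor defining $\phi_j$ restricts to $[C_{j^-}]$ at the fixed point $C_{j^-}\cap C_{j^+}$, and to zero at all other fixed points. By localization, the coefficients of $\cF$ are thus the formal relative invariants of \cite{LLLZ}. They are the amplitudes of parallel outer branes, one for each $j\in J$, and are computed by the topological vertex \cite{AKMV,LLLZ,MOOP}.

\medskip\noindent\textbf{The compactification.} Enlarge each polygon $P_*$ to a rectangle with the same left side, and add the rays $(\pm1,0,0)$ and $(0,\pm1,0)$. Join each primitive boundary segment to its outer normal, and each corner to its two outer normals. A single point counts as all four corners. This gives a smooth complete toric threefold $\bar X\supset\hat X$.

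The threefold $\bar X$ is projective. Indeed, compose a strictly convex function on each rectangle with the nearest point projection, and add the same large multiple of the $\ell^1$-distance to the rectangle. The result defines a $t$-ample divisor.

Let $H$ be the divisor of $(-1,0,0)$, where $z_1=\infty$. It is a surface $Y$ as in Section \ref{bundle}, with the present $J$ and $b$. The sections $\sigma_\pm$ are cut out by the divisors of $(0,\pm1,0)$. The class $\varepsilon_j$ is the sum of the curves $D_v\cap H$ with $v$ at or above $j^+$. Intersecting $\gamma_I$ with these curves gives
\begin{equation}\label{restrict}
Q^{\gamma_I}=y_I,\qquad\gamma_I|_{A_*}=\sum_{j\in I,\ j\subset P_*}\phi_j .
\end{equation}
The divisor of $z_1$ shows that $H$ has normal bundle $\cO(-af)$. In the same way, the normal bundles of the other three horizontal divisors are pulled back from $\bP^1$.

\medskip\noindent\textbf{The degeneration.} Let $\epsilon$ be a coordinate on $\bC$. Starting from $\bar X\times\bC$, blow up $n+1$ times the intersection of $\epsilon=0$ with the proper transform of $H\times\bC$. We obtain a family $\cX$ with special fiber $B_0\cup\dots\cup B_{n+1}$. Here $B_0=\bar X$. Each other $B_i$ is the bundle $B$ of Section \ref{bundle}, attached to $B_{i-1}$ along $H^{\rm in}$.

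Consider, in this order, the final proper transform of $H\times\bC$, the preimages of the other three horizontal divisors, and the preimages of the added divisors $D_\nu$ in reverse order. We call these the \emph{boundary divisors}, and denote their complement by $\cX^+$. They are removable, by the description of the normal bundles and because the $D_\nu$ are disjoint from $H$. For $\epsilon\ne0$ the fiber of $\cX^+$ is $\hat X$.

Let $U$ be the set of $(\zeta,\eta)\in(\bC^*)^{2n}$ with $\eta_1,\dots,\eta_n$ distinct. Put
\[
x_i=(\zeta_i\epsilon^{-i},\eta_i,1).
\]
At $\epsilon=0$ the point $x_i$ lies in the open orbit of $B_i$.

We control limits of curves through these points with the following lemma. Let $\Lambda$ be the Novikov field. It is algebraically closed and complete, with value group $\mathbb R$, valuation ring $\Lambda_0$ and residue field $\bC$.

\begin{lem}\label{sheets}
Let $C$ be a smooth projective curve over $\Lambda$, possibly disconnected. Let $t:C\to\bP^1$ be finite of degree $n$, with $t^{-1}(1)=\{o_1,\dots,o_n\}$. Let $z_1,z_2$ be units in the ring $R$ of functions on $t^{-1}(\bP^1\setminus\{0,\infty\})$. Assume that $|z_1(o_1)|<\dots<|z_1(o_n)|$, and that the $z_2(o_i)$ are units of $\Lambda_0$ with distinct residues. Then for $k=1,2$ the expansion of $z_k/z_k(o_i)$ at $o_i$ lies in $1+(t-1)\Lambda_0[[t-1]]$.
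\end{lem}

\begin{proof}
Let $r\le1$ be maximal such that the expansions of all elements of $R$ at all the $o_i$ converge for $|t-1|<r$. We have $r>0$, since $R$ is finitely generated. Choose $\lambda$ with $|\lambda|=r$ and write $t=1+\lambda s$. A unit on an open disk has constant absolute value, so the expansion $\omega_{k,i}$ of $z_k/z_k(o_i)$ lies in $1+s\Lambda_0[[s]]$. It remains to show that $r=1$.

Suppose that $r<1$. A symmetric polynomial in the $n$ expansions of an element of $R$ is a Laurent polynomial in $t$, so it converges for $|s|<1/r$. If it lies in $\Lambda_0[[s]]$, its reduction is therefore a \emph{polynomial} in $s$.

Apply this to the $m$-th elementary symmetric function of the expansions of $z_1$, divided by $z_1(o_n)\cdots z_1(o_{n-m+1})$. Its reduction is $\bar\omega_{1,n}\cdots\bar\omega_{1,n-m+1}$. Hence every $\bar\omega_{1,i}$ is a rational function of $s$. The same argument for $z_1z_2$ shows that every $\bar\omega_{2,i}$ is rational. The characteristic polynomials of $z_2$ and $z_2^{-1}$ show that $\bar\omega_{2,i}$ and its inverse are integral over $\bC[s]$. Thus $\bar\omega_{2,i}=1$.

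Let $\chi(s,T)$ be the characteristic polynomial of $z_2$. We have just shown that the coefficients of $\chi(s,T)-\chi(0,T)$ have Gauss norm less than $1$ on $|s|\le1$. By continuity the same holds on $|s|\le r'$ for some $r'$ with $1<r'<1/r$. The roots of $\chi(0,T)$ have distinct residues. So the discriminant $\delta$ of $\chi$ is a unit on this larger disk, and by Hensel's lemma the $n$ expansions of $z_2$ converge there. Since $\delta R\subset\Lambda[t^{\pm1}][z_2]$, the expansions of all elements of $R$ converge there. This contradicts the choice of $r$.
\end{proof}

\begin{prop}\label{limit}
Let $\mathrm{Spec}\,\bC[[\tau]]\to\bC\times U$ be an arc on which $\epsilon$ vanishes only at the closed point. Consider a family of maps from connected nodal curves to $\cX$ over this arc. Suppose that the generic member lies in $\hat X$, has class $\beta$, and passes through the $x_i$. Then the special member lies in $\cX^+$.
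\end{prop}

\begin{proof}
Extend scalars to $\Lambda$, and apply Lemma \ref{sheets} to the normalization of the horizontal components of the generic member. The expansions at the $o_i$ of the four functions
\[
z_2,\qquad z_2^{-1},\qquad z_1^{-1},\qquad\epsilon^{n+1}z_1
\]
lie in $\Lambda_0[[t-1]]$. On the horizontal components, these functions therefore satisfy monic equations over $\Lambda[t^{\pm1}]\cap\Lambda_0[[t-1]]=\Lambda_0[t^{\pm1}]$.

Over $t\ne0,\infty$ the four functions are morphisms from $\cX$ to $\bP^1$, and their poles are exactly the boundary divisors. Hence no horizontal component of the special member lies in a boundary divisor. Intersection numbers are constant in the family, so Lemma \ref{remove} applies.
\end{proof}

\begin{cor}\label{general}
Fix $g$ and $\beta$. There is a Zariski neighborhood of $\{0\}\times U$ in $\bC\times U$ with the following property. Over its part with $\epsilon\ne0$, both families of moduli spaces in Theorem \ref{main} are proper. In particular, the invariants are defined for general points and do not depend on them.
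\end{cor}

\begin{proof}
Take the space of stable maps to the fibers of $\cX$ through the $x_i$, or to the fibers of its blowup along the $x_i$. It is proper over $\bC\times U$. Form the closure of the locus where $\epsilon\ne0$ and the map avoids the boundary. Inside this closure, the maps meeting the boundary form a closed set. Its image in $\bC\times U$ is closed, and misses $\epsilon=0$ by Proposition \ref{limit}. Take the complement of this image.
\end{proof}

Next we describe the special fiber. Call a graph in Theorem \ref{thmLi} \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item The class of each vertex has degree zero on each boundary divisor.
\item For $1\le i\le n$, one vertex in $B_i$ has degree one over $\bP^1$ and carries the condition $x_i$. In the blown-up family it has instead degree one on the $i$-th exceptional divisor, and the other vertices have degree zero on it.
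\item All other vertices have degree zero over $\bP^1$, and none lies in $B_{n+1}$.
\end{enumerate}

\begin{lem}\label{special}
A map to the special fiber which is glued according to $\Gamma$ avoids the boundary if and only if $\Gamma$ is admissible.
\end{lem}

\begin{proof}
In the blown-up family we first compose with the blowdown. So in both cases we have a predeformable map $\varphi$ whose image contains the $x_i$.

Suppose that $\Gamma$ is admissible. The horizontal components map to $B_1\cup\dots\cup B_n$, and their projections to $Y$ avoid $\sigma_\pm$ by Lemma \ref{surface}. So none of them lies in a boundary divisor, and Lemma \ref{remove} applies.

Conversely, suppose that $\varphi$ avoids the boundary. Then (1) holds. Over $t=1$, the expanded target with its boundary removed is the product of $\bC^*$, with coordinate $z_2$, and a chain of lines whose two end components are affine. Let $\Theta$ be a connected component of $(t\circ\varphi)^{-1}(1)$, and let $m(\Theta)\ge1$ be the total degree of $t$ on the horizontal branches at points of $\Theta$. Then $\sum m(\Theta)=n$. The function $z_2$ is constant on $\Theta$, and the $\eta_i$ are distinct. So there are exactly $n$ such components $\Theta_i$, with $x_i\in\varphi(\Theta_i)$ and $m(\Theta_i)=1$.

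If $\varphi(\Theta_i)$ were not a point, it would be a union of consecutive complete lines of the chain. By predeformability, at each of its two extreme nodes there would be a branch entering the adjacent component of the target. These two branches do not belong to $\Theta_i$, so they are horizontal. This contradicts $m(\Theta_i)=1$.

Hence $\varphi(\Theta_i)=\{x_i\}$, and a horizontal component passes through $x_i$ in $B_i$. These $n$ components exhaust the degree over $\bP^1$, which proves (2) and the first part of (3). Finally, a vertical class in $B_{n+1}$ has the same degree on both sections, and this degree is zero by (1). A vertex there would have no edges, which is impossible.
\end{proof}

We can now state the main theorem. Put
\[
G_n=\sum_{g}\ \sum_{\beta\cdot F=n}\langle1\rangle^{W_n}_{g,0,\beta'}u^{2g-2}Q^\beta,
\qquad
\sum_{n\ge0}Z_n\frac{\tau^n}{n!}=\exp\sum_{n\ge1}G_n\frac{\tau^n}{n!}.
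\]
Define $G_n^{\pt}$ and $Z_n^{\pt}$ in the same way from the invariants $\langle[\pt],\dots,[\pt]\rangle^{\hat X}_{g,n,\beta}$. Finally, let
\[
\Phi(w)=\frac{(1-qw)(1-q^{-1}w)}{(1-w)^2}=\exp\sum_{k\ge1}\frac{[k]^2}{k}w^k,
\]
regarded as a power series in $w$.

\begin{thm}\label{thm_main}
Let $P_0$ and $P_\infty$ be in normal position. For every $n\ge1$, both $[1]^{2n}Z_n$ and $u^{2n}Z_n^{\pt}$ are equal to
\begin{equation}\label{formula}
\Coeff_{(w_1\cdots w_n)^a}\sum_{\substack{I_1,\dots,I_n\subset J\\|I_i|=b}}\ \prod_{i=1}^ny_{I_i}\ \prod_{i<i'}\Phi\Big(\frac{w_{i'}}{w_i}\Big)^{|I_i\setminus I_{i'}|}\exp\cF,
\end{equation}
where in each summand $\cF$ is evaluated at
\[
p_{j,k}=[k]\sum_{i:\,j\in I_i}w_i^k.
\]
\end{thm}

Only the finitely many amplitudes of total contact order at most $na$ enter this formula. Taking logarithms gives $u^{2n}G_n^{\pt}=[1]^{2n}G_n$. Together with Corollary \ref{general} and the invariance under enlarging the polygons, this yields Theorem \ref{main}.

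\begin{proof}
Fix $g$, $\beta$ and $(\zeta,\eta)\in U$. Consider Li's moduli space for $\cX$ with point conditions, or for its blowup. The maps avoiding the boundary form an open substack. This substack is also closed over a neighborhood of $\epsilon=0$. Indeed, Corollary \ref{general} treats specializations within $\epsilon\ne0$, Proposition \ref{limit} treats specializations to $\epsilon=0$, and Lemma \ref{special} treats those within $\epsilon=0$. By Theorem \ref{thmLi}, the invariant is the sum of the contributions of the admissible graphs.

By Lemma \ref{special}, a vertex in $B_0$ enters such a contribution only through maps to $(X_0^\sharp,A_0)$ or $(X_\infty^\sharp,A_\infty)$. By Lemma \ref{proper}, these form an open and closed part of its moduli space. All factors are now proper, so we may split the diagonals of $Y$ by the K\"unneth formula.

By Lemma \ref{tube}, the vertical vertices in $B_1,\dots,B_n$ only prolong edges, and the factor $1/k$ of each one cancels the additional edge factor $k$. In the blown-up family these vertices avoid the exceptional divisors, by the proof of Lemma \ref{special}. So we may take their moduli spaces in $B$ there too.

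After deleting these vertices, we are left with the horizontal vertices $1,\dots,n$ and the vertices in $B_0$. By Proposition \ref{floor}, vertex $i$ has a class $\gamma_{I_i}$ and contributes $y_{I_i}$ times $u^{-2}$ or $[1]^{-2}$. It also contributes $\frac{[k]}k\gamma_{I_i}$ on each of its edges of order $k$. Record such an edge by $w_i^k$ if it meets $H^{\rm in}$, and by $w_i^{-k}$ if it meets $H^{\rm out}$. Condition \eqref{balance} then selects the coefficient of $w_i^a$.

An edge of order $k$ between horizontal vertices $i<i'$ has weight
\[
k\Big(\frac{[k]}k\Big)^2(\gamma_{I_i}\cdot\gamma_{I_{i'}})\Big(\frac{w_{i'}}{w_i}\Big)^k .
\]
Sum over all collections of such edges, dividing by automorphisms. By \eqref{gamma} the result is $\Phi(w_{i'}/w_i)^{|I_i\setminus I_{i'}|}$.

An edge of order $k$ from a vertex in $B_0$ to vertex $i$ inserts $[k]w_i^k\gamma_{I_i}$ at the former. By \eqref{restrict}, the sum over all collections of vertices in $B_0$ is $\exp\cF$, with the stated substitution.

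So \eqref{formula} is the sum over all such graphs, connected or not, with the $n$ factors $u^{-2}$ or $[1]^{-2}$ omitted. Every connected component contains a horizontal vertex, and its weight depends only on the relative order of its horizontal vertices. The connected graphs on any $m$ of the horizontal vertices therefore sum to $u^{2m}G_m^{\pt}$, and also to $[1]^{2m}G_m$. The theorem follows from the exponential formula.
\end{proof}

\begin{eg}
Let $P_0$ have vertices $(0,0)$, $(0,2)$, $(r,1)$, so that $X_0$ is an $A_{r-1}$-fibration over $\bP^1$. Take $v=(a,1)$ and $P_\infty=\{-v\}$. For $2\le a\le r-2$ the point $v$ has distance at least two from every side. Here $J=\{1,2\}$ and $b=1$. In classes of degree zero over the base of the fibration, the vertex gives
\[
\cF=\sum_{k\ge1}\frac{(-1)^{k-1}}{k[k]}(\xi_1^k+\dots+\xi_r^k)(p_{1,k}-p_{2,k}),\qquad\xi_i=\frac{Q_{(i,1)}}{Q_{(i-1,1)}}.
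\]
The corresponding part of $[1]^2G_1$ is $y_{\{1\}}\Coeff_{w^a}\prod_i(1+\xi_iw)$. Thus $\binom ra$ of these classes have invariant $1$ and the others have invariant $0$, in agreement with the open invariants of the $A_{r-1}$ surface \cite{LLW2}.
\end{eg}

\begin{eg}\label{sharp}
Let $\hat X$ be a double with $(\pm2,0)\in P$. For $\lambda\ne0$, the rational curve
\[
(z_1,z_2,t)=\Big(w^2,\ 1,\ \frac{\lambda w}{w^2+\lambda w-1}\Big),\qquad w\in\bP^1,
\]
meets $F$ only at $x_1=(1,1,1)$, with two transverse branches. It lifts to a curve in $W_1$ of degree two on the exceptional divisor. At $w=\pm1$ the coordinate $(z_1-1)/(t-1)$ on that divisor equals $\mp\lambda$. So the family has no limit as $\lambda\to\infty$, and the moduli space in this class is not proper.
\end{eg}

\section{A generalization to higher dimensions}\label{higher}

Let $X$ be a semi-projective toric Calabi-Yau manifold of dimension $m\ge3$, with polytope $P$. Let $\hat X$ be its double, with torus coordinates $(z_1,\dots,z_{m-1},t)$, and define $F$ and $h_v$ as before. Let $X_v\subset\hat X$ be the open subset obtained by adding only the ray $-(v,1)$ to the fan of $X$. Let $x$ be the identity of the torus.

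\begin{thm}[\cite{CCLT}, extending \cite{C,LLW}]\label{openclosed}
For all $v$ and $\alpha$ we have $n_{\beta_v+\alpha}=\langle[\pt]\rangle^{X_v}_{0,1,h_v+\alpha}$, where the point is taken in the open orbit.
\end{thm}

In \cite{CCLT} this is stated for a toric orbifold containing $X_v$ as an open subset. The proof there identifies the stable maps through the point with capped stable disks in $X$, and these lie in $X_v$.

Blow up $\{z_1=z_2=t=1\}$ in $\hat X$ and remove the proper transform of $F$, to obtain $W$. Near its exceptional divisor $E$, the manifold $W$ has coordinates
\[
s=t-1,\qquad\xi_1=(z_1-1)/s,\qquad\xi_2=(z_2-1)/s,\qquad z_3,\dots,z_{m-1}.
\]
The form $s^{-2}dt\wedge\bigwedge_k d\log z_k$ trivializes $K_W$. Let $E_x\cong\bC^2$ be the fiber of $E$ over $x$, and let $(h_v+\alpha)'$ be the lift of $h_v+\alpha$ of degree one on $E$.

\begin{thm}\label{thm_dim}
For every lattice point $v\in P$ and every $\alpha\in H_2(X,\bZ)$,
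\[
n_{\beta_v+\alpha}=\langle[E_x]\rangle^W_{0,1,(h_v+\alpha)'},
\]
and the space of stable maps with marked point on $E_x$ is proper. The same holds if $W$ is constructed from $X_v$ instead of $\hat X$.
\end{thm}

\begin{proof}
A stable map to $\hat X$ of class $h_v+\alpha$ through $x$ has a single horizontal component. This component is a section through $x$, and each $z_k$ is a monomial in $t$ on it. So it is the closure of the subgroup $(v',1)$ for some $v'\in P$.

The components over $t=\infty$ then have the same degrees as $h_v-h_{v'}$ on the toric divisors over $\infty$. These degrees must give a linear relation among the rays. This forces $v'=v$, and there are no nonconstant components over $\infty$. So the map lies in $X_v$. Its vertical part lies in one fixed fiber of the proper affinization map of $X$, so the space $M$ of such genus zero maps is proper. By Theorem \ref{openclosed}, its virtual degree is $n_{\beta_v+\alpha}$.

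For $\varphi\in M$, stability excludes contracted components over $F$. Hence $\varphi^*F$ equals the marked point $o$ as a Cartier divisor, also in families. The functions $z_1-1$ and $z_2-1$ vanish at $o$, so $\varphi$ lifts uniquely to a map $\tilde\varphi$ to $W$, with $\tilde\varphi(o)\in E_x$. Composition with $W\to\hat X$ inverts this operation. Thus the two moduli spaces are isomorphic.

Relative to the stack of prestable curves, their obstruction theories are given by the cohomology of
\[
\varphi^*T_{\hat X}(-o)\qquad\text{and}\qquad\ker\big(\tilde\varphi^*T_W\to N_{E_x/W}|_o\big).
\]
Near $o$ the second sheaf is generated by $s\partial_s$, $\partial_{\xi_1}$, $\partial_{\xi_2}$ and $s\partial_{z_k}$ for $k\ge3$. The differential of $W\to\hat X$ sends these to
\[
s(\partial_s+\xi_1\partial_{z_1}+\xi_2\partial_{z_2}),\qquad s\partial_{z_1},\qquad s\partial_{z_2},\qquad s\partial_{z_k},
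\]
which form a basis of the first sheaf. Away from $o$ the differential is an isomorphism as well. So the obstruction theories agree, and hence so do the virtual classes.
\end{proof}

For $m=3$ we have $W=W_1$ and $E_x=E$. Every genus zero stable map in the class $(h_v+\alpha)'$ meets $E$ transversally in exactly one point. Forgetting this point identifies $M$ with $\overline M_{0,0}(W_1,(h_v+\alpha)')$, and the divisor equation gives Theorem \ref{cor_main}.

\end{document}
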